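# Moret-Bailly Pencils of Higher Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, a curve over $k(t)$ whose Jacobian has good reduction at every place is isotrivial. Moret-Bailly showed in 1981 that this fails in characteristic $p$ for curves of genus $2$. We prove that in every positive characteristic it fails for curves of arbitrarily large genus. The examples are given by explicit equations over $\mathbb F_p(t)$. They have genus $(r-1)/2$ for every power $r\equiv 1 \pmod 4$ of an odd prime $p$, and genus $2^m$ for $p=2$. We also prove that genus $3$ does not occur in any characteristic.

## Introduction

A theorem of Fontaine and Abrashkin states that no non-zero abelian variety over $\mathbb Q$ has good reduction everywhere [Fo, Ab]. It rules out smooth curves of positive genus over $\mathbb Z$, and it also rules out curves whose singular fibers are all of compact type. Over a rational function field $k(t)$ of characteristic zero, the analogous statements hold for non-isotrivial curves, because an abelian scheme over $\mathbb P^1_{\mathbb C}$ has constant period map.

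In characteristic $p>0$, the two statements about curves separate. Szpiro proved that a non-isotrivial semistable family over $\mathbb P^1$ still has at least three singular fibers [Sz]. Moret-Bailly, however, constructed such a family of genus $2$ whose Jacobian does not degenerate anywhere [MB]. It has become a standard counterexample, for instance to the semipositivity of the Hodge bundle. Families of this kind are also the case excluded in a theorem of Lu, Tan, Xu and Zuo: in characteristic $p$, if the Jacobian degenerates at one point of $\mathbb P^1$, then it degenerates at four or more [LTXZ].

Moret-Bailly divides a superspecial abelian surface by a varying subgroup $\alpha_p$ and recovers the curves as theta divisors. The first step extends to higher dimension; see [RS]. The second step is special to genus $2$. In genus $3$, the passage from abelian varieties to curves requires a double cover of the base. From genus $4$ on, most principally polarized abelian varieties are not Jacobians. To our knowledge, it has remained open whether there is any example of genus greater than $2$.

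We answer this question by constructing the curves directly.

**Theorem (Main Theorem).**

*(a) Let $r\equiv1\pmod 4$ be a power of an odd prime $p$. Then*
$$y^2=(t^{r^2}-t)\,(x-1)\prod_{a\in\mathbb F_r}\Bigl(x-(t-a)^{(r^2-1)/2}\Bigr)\tag{A}$$
*defines a non-isotrivial curve of genus $(r-1)/2$ over $\mathbb F_p(t)$ whose Jacobian has good reduction at every place.*

*(b) Let $q\ge2$ be a power of $2$. Then*
$$y^2+y=\left(\frac{u^2+u+t^{2q(q+1)}}{t^{2q^2}+t^2}\right)^{q+1}\tag{B}$$
*defines a non-isotrivial curve of genus $q$ over $\mathbb F_2(t)$ whose Jacobian has good reduction at every place.*

*(c) Let $k$ be algebraically closed of positive characteristic. A curve of genus $3$ over $k(t)$ whose Jacobian has good reduction at every place is isotrivial.*

Thus the genus is unbounded for every $p$, and the smallest genus after $2$ that occurs in some characteristic is $4$.

Section 1 recalls criteria for good reduction of a Jacobian and restates the theorem in terms of fibered surfaces. Section 2 computes the degree of the Hodge bundle of any family of compact type over $\mathbb P^1$. Section 3 contains the proof. Parts (a) and (b) depend only on Section 1. Part (c) uses Section 2 and a calculation with differential forms, which is given in Appendix A.

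**Conventions.** A curve over a function field is smooth, projective and geometrically connected, and an affine equation stands for its smooth projective model. The genus of a singular curve is its arithmetic genus. Cohomology has coefficients in $\mathbb Q_\ell$ for a prime $\ell\ne p$, and we fix an isomorphism $\mathbb Q_\ell(1)\simeq\mathbb Q_\ell$.

## 1 Statement of Main Theorem

### 1.1 Good Reduction of Jacobians

**Setup 1.1.** Let $k$ be an algebraically closed field of characteristic $p>0$, let $B=\mathbb P^1_k$, and let $K=k(t)$. Let $C/K$ be a curve of genus $g\geq2$ with Jacobian $J$, and let $f\colon X\to B$ be its minimal regular model.

A semistable curve is *of compact type* if its dual graph is a tree, that is, if each of its nodes is separating.

**Proposition 1.2.** *The following are equivalent:*

*(i) $J$ has good reduction at every point of $B$.*

*(ii) The absolute Galois group of $K$ acts trivially on $H^1(C_{\overline K})$.*

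*(iii) Every fiber of $f$ is semistable and of compact type.*

*Proof.* Since $B$ is simply connected, the equivalence of (i) and (ii) is the criterion of Néron–Ogg–Shafarevich [ST, Theorem 1]. The equivalence of (i) and (iii) follows from [DM, Theorem 2.4] and [BLR, 9.2/8 and 9.5/4]. $\square$

We will verify these conditions by exhibiting enough components of the reduction.

**Lemma 1.3.** *Let $c\in B(k)$. Suppose that $\operatorname{ord}_c$ has distinct extensions $v_1,\dots,v_n$ to $K(C)$, each of ramification index one. Suppose that their residue fields are the function fields of smooth projective curves $D_1,\dots,D_n$ over $k$ of positive genus, and that $\sum g(D_j)=g$. Then $J$ has good reduction at $c$.*

*If $n=1$, the stable reduction of $C$ at $c$ is $D_1$. If $n=2$, it consists of $D_1$ and $D_2$ meeting in one point.*

*Proof.* Choose a regular model on which every $v_j$ is given by a component of the special fiber. These components have multiplicity one. Hence $\operatorname{Pic}^0$ of the special fiber is the identity component of the special fiber of the Néron model [BLR, 9.5/4]. This group has dimension $g$ and surjects onto $\prod\operatorname{Jac}(D_j)$ [BLR, §9.2]. It is therefore an abelian variety, and $J$ has good reduction.

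The stable model is obtained by contracting rational curves. So its special fiber is of compact type, and its components of positive genus are the $D_j$. Every leaf of the dual tree has positive genus, and a rational component would force at least three leaves. This proves the assertions for $n\le2$. $\square$

### 1.2 Moret-Bailly Pencils

**Definition 1.4.** We call $f\colon X\to B$ a *Moret-Bailly pencil* if the conditions of Proposition 1.2 hold and $C$ is not isotrivial.

Under the conditions of Proposition 1.2, the curve $C$ is non-isotrivial if and only if $f$ has a singular fiber. Indeed, a singular stable fiber makes the map $B\to\overline M_g$ non-constant, and the converse is Szpiro's theorem [Sz].

**Example 1.5.** For odd $p$, the pencil of [MB] has genus $2$ and $5p-5$ singular fibers. Each of them is a union of two elliptic curves. Its Hodge bundle has degree $p-1$.

**Problem 1.6.** Are there Moret-Bailly pencils of genus $g>2$? Is their genus bounded when $p$ is fixed?

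Good reduction is unaffected by extension of the constant field. The theorem of the introduction therefore takes the following form.

**Theorem 1.7 (Main Theorem).**

*(a) If $p$ is odd and $r\equiv1\pmod4$ is a power of $p$, then (A) defines a Moret-Bailly pencil of genus $(r-1)/2$.*

*(b) If $p=2$ and $q\geq2$ is a power of $2$, then (B) defines a Moret-Bailly pencil of genus $q$.*

*(c) There is no Moret-Bailly pencil of genus $3$.*

**Corollary 1.8.** *For every $p$, the following hold for infinitely many $g$.*

*(a) There is a non-isotrivial semistable fibration $X\to\mathbb P^1_k$ of genus $g$ with $\dim\operatorname{Alb}(X)=g$.*

*(b) For every $n\ge3$ prime to $p$, the moduli space of smooth curves of genus $g$ with full level $n$ structure contains a rational curve.*

*Proof.* Every even power of an odd prime is $1$ modulo $4$, so Theorem 1.7 gives pencils for infinitely many $g$. Part (a) follows from Lemma 2.1(a) below. Part (b) holds because all torsion of $J$ of order prime to $p$ is $K$-rational, by Proposition 1.2. $\square$

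Over $\mathbb C$, a non-isotrivial fibration over $\mathbb P^1$ satisfies Xiao's bound $\dim\operatorname{Alb}(X)\le(g+1)/2$ [Xi], and statement (b) fails for all large $n$ [No].

## 2 Pencils of Compact Type

In this section, $f\colon X\to B$ satisfies the conditions of Proposition 1.2. Let $F$ be the class of a fiber, and put
$$\omega=\omega_{X/B},\qquad \mathcal E=f_*\omega,\qquad \lambda=\deg\mathcal E.$$
Let $\delta$ be the total number of nodes in the fibers. Noether's formula gives $\omega^2=12\lambda-\delta$.

A node $\nu$ divides its fiber into two connected curves. Let $Y_\nu$ be one of genus $i_\nu\le g/2$. Since $X$ is relatively minimal, $i_\nu\ge1$. We have
$$Y_\nu\cdot F=0,\qquad Y_\nu^2=-1,\qquad Y_\nu\cdot Y_{\nu'}=0\ \ (\nu\ne\nu'),\qquad \omega\cdot Y_\nu=2i_\nu-1.$$

### 2.1 Cohomology of the Total Space

Define a rational divisor class $S$ by adding to $\bigl(\omega+\sum(2i_\nu-1)Y_\nu\bigr)/(2g-2)$ the multiple of $F$ that makes $S^2=0$. Then $S\cdot F=1$ and $S\cdot Y_\nu=0$.

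**Lemma 2.1.**

*(a) Restriction identifies $V:=H^1(X)$ with $H^1$ of any fiber.*

*(b) The classes $S$, $F$, $Y_\nu$ form a basis of $H^2(X)$. For $\xi,\eta\in H^2(X)$ we have*
$$\xi\cdot\eta=(\xi\cdot F)(\eta\cdot S)+(\xi\cdot S)(\eta\cdot F)-\sum_\nu(\xi\cdot Y_\nu)(\eta\cdot Y_\nu).\tag{2.1}$$

*Proof.* The sheaf $R^1f_*\mathbb Q_\ell$ is lisse on $B$, hence constant. Moreover, $H^1(B)=0$, and $H^2(B)\to H^2(X)$ is injective. So (a) follows from the Leray spectral sequence.

The Euler characteristic of $X$ is $4(1-g)+\delta$. By (a), this gives $b_2(X)=\delta+2$. The $\delta+2$ classes in (b) have a non-degenerate intersection matrix, so they form a basis. Formula (2.1) is read off from this matrix. $\square$

The form $\langle a,b\rangle=ab\cdot F$ on $V$ is symplectic. By (a), $H^1(Y_\nu)$ is an orthogonal direct summand of $V$ of dimension $2i_\nu$. If $\operatorname{pr}_\nu$ denotes the projector onto it, then $ab\cdot Y_\nu=\langle \operatorname{pr}_\nu a,b\rangle$.

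For a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $V$, put
$$\theta=\sum_j a_jb_j\in H^2(X),\qquad \gamma=\theta\cdot S.$$
The class $\theta$ does not depend on the basis, and it satisfies $\theta\cdot F=g$ and $\theta\cdot Y_\nu=i_\nu$.

Let $(v_j)$ and $(v^j)$ be bases of $V$ with $\langle v_j,v^l\rangle=\delta_{jl}$. Then $2\theta=\sum v_jv^j$. For alternating forms $P,P'$ on $V$, the contraction
$$[P,P']=\sum_{j,l}P(v_j,v_l)\,P'(v^j,v^l)$$
is independent of the bases. Evaluating it in a symplectic basis gives
$$[P,\langle\,,\rangle]=[\langle\,,\rangle,P]=2\sum_jP(a_j,b_j).\tag{2.2}$$

**Lemma 2.2.** *We have*
$$(2g+1)\gamma=\sum_\nu\bigl(i_\nu^2+\tfrac12i_\nu\bigr),\qquad (2g+1)\theta^2=\sum_\nu i_\nu(g-i_\nu).$$

*Proof.* Formula (2.1) gives $\theta^2=2g\gamma-\sum i_\nu^2$. On the other hand, classes of degree one anticommute, so
$$4\theta^2=-\sum_{j,l}(v_jv_l)\cdot(v^jv^l).$$
Apply (2.1) to each product in this sum. By (2.2), the first two terms of (2.1) each contribute $2\gamma$. For $P_\nu(a,b)=ab\cdot Y_\nu$, a symplectic basis adapted to $\operatorname{pr}_\nu$ shows that $[P_\nu,P_\nu]=2i_\nu$. Hence $\theta^2=-\gamma+\frac12\sum i_\nu$. The lemma follows by solving these two linear equations. $\square$

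### 2.2 The Degree of the Hodge Bundle

To relate $\theta$ to $\lambda$, we apply the adjunction formula to a section after a base change.

**Lemma 2.3.** *We have $\omega\cdot S=2\gamma$.*

*Proof.* Choose a smooth irreducible very ample curve $\Gamma\subset X$ that meets each singular fiber transversally at smooth points. Put $d=\Gamma\cdot F$. Then $X'=X\times_B\Gamma$ is a smooth surface, fibered over $\Gamma$, and each node $\nu$ has $d$ preimages $\nu'$. Let $\Delta\subset X'$ be the diagonal section.

Let $U\subset H^2(X')$ be spanned by the pullback $S'$ of $S$, a fiber $F'$, and the classes $Y_{\nu'}$. The analogue of (2.1) holds on $U$, and $U$ contains the pullbacks of $\omega$ and $\theta$.

Put $U'=H^1(\Gamma)\otimes V$. The cup product on $U'$ is
$$(\beta a)\cdot(\beta'a')=-(\beta\cdot\beta')\langle a,a'\rangle.$$
It is non-degenerate, so $U'$ embeds in $H^2(X')$. The space $U'$ is orthogonal to all vertical curves. It is orthogonal to $S'$ by the projection formula, because the trace $H^1(\Gamma)\to H^1(B)$ is zero. Counting dimensions as in Lemma 2.1, we find $H^2(X')=U\oplus U'$.

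Write $\Delta=\xi+\eta$ accordingly. The equalities $\eta\cdot(\beta a)=\beta\cdot a|_\Gamma$ give $\eta=-\sum_j(v_j|_\Gamma)\,v^j$. By (2.2), it follows that $\eta^2=-2\,\theta\cdot\Delta$. The adjunction formula $\Delta^2=-\omega\cdot\Delta$ now becomes
$$\xi^2+\omega\cdot\xi=2\,\theta\cdot\xi.$$
Put $m=\Delta\cdot S'$ and $\varepsilon_{\nu'}=\Delta\cdot Y_{\nu'}\in\{0,1\}$. Then
$$\begin{aligned}
\xi^2&=2m-\sum\varepsilon_{\nu'},\\
\omega\cdot\xi&=(2g-2)m+d\,(\omega\cdot S)-\sum(2i_{\nu'}-1)\varepsilon_{\nu'},\\
\theta\cdot\xi&=gm+d\gamma-\sum i_{\nu'}\varepsilon_{\nu'}.
\end{aligned}$$
After substitution, all terms involving $m$ or $\varepsilon_{\nu'}$ cancel. What remains is $d\,(\omega\cdot S)=2d\gamma$. $\square$

**Proposition 2.4.** *We have*
$$\lambda=\theta^2=\frac1{2g+1}\sum_\nu i_\nu(g-i_\nu).$$

*Proof.* By (2.1) and Lemma 2.3, $\omega^2=8(g-1)\gamma-\sum(2i_\nu-1)^2$. Noether's formula then gives
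$$12\lambda=8(g-1)\gamma-4\sum i_\nu(i_\nu-1).$$
Multiply by $2g+1$ and use Lemma 2.2. The right side becomes $12\sum i_\nu(g-i_\nu)$. $\square$

**Remark 2.5.** For hyperelliptic families, this expression for $\lambda$ is the identity of Cornalba and Harris [CH]. In general, it is the case of equality in Moriwaki's inequality [Mo].

## 3 Proof of Main Theorem

### 3.1 Pencils in Odd Characteristic

Let $r\equiv1\pmod4$ be a power of $p$. Put $g=(r-1)/2$, which is even, and $e=(r^2-1)/2$, which equals $-1/2$ in $k$. The $2g+2$ branch points of (A) are indexed by $\mathbb P^1(\mathbb F_r)$:
$$w_a=(t-a)^e\quad(a\in\mathbb F_r),\qquad w_\infty=1.$$

It is known that the Jacobian of a hyperelliptic curve has potentially good reduction when the branch points collide only in clusters of odd size; see [DDMM]. We obtain such clusters from the fact that $z\mapsto z^e$ is the quadratic character of $\mathbb F_{r^2}$. Parts (b) and (c) of the next lemma reflect classical properties of the clique $\mathbb F_r$ in the Paley graph of order $r^2$ (cf. [Bl]).

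**Lemma 3.1.**

*(a) For $a\neq b$, the polynomial $w_a-w_b$ is non-zero, and all its roots are simple and lie in $\mathbb F_{r^2}$.*

*(b) If $c\in\mathbb F_{r^2}\setminus\mathbb F_r$, then $g+1$ of the values $w_a(c)$ equal $1$, and the other $g+1$ equal $-1$.*

*(c) If $c\in\mathbb F_r$, then $w_c(c)=0$ and $w_a(c)=1$ for $a\ne c$. The derivatives $w_a'(c)$ with $a\ne c$ run through $\mathbb F_r$.*

*Proof.* (a) Let $a,b\in\mathbb F_r$. Then $w_a-w_b$ has degree $e-1$, with leading coefficient $e(b-a)$. The map $t\mapsto(t-a)/(t-b)$ is a bijection from $\mathbb F_{r^2}\setminus\{a,b\}$ to $\mathbb F_{r^2}\setminus\{0,1\}$. The target contains $e-1$ squares, and their preimages are $e-1$ distinct roots of $w_a-w_b$. Similarly, $w_a-1$ has the $e$ distinct roots $a+z$, where $z$ is a non-zero square in $\mathbb F_{r^2}$.

(b) Let $\chi$ be the quadratic character of $\mathbb F_r$. For $a\in\mathbb F_r$ we have
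$$w_a(c)=\bigl((c-a)^{r+1}\bigr)^{(r-1)/2}=\chi\bigl((a-c)(a-c^r)\bigr).$$
The conic $z^2=(a-c)(a-c^r)$ over $\mathbb F_r$ is smooth and has two rational points at infinity. It therefore has $r-1$ affine rational points, none of which has $z=0$. So $w_a(c)=1$ for exactly $g$ elements $a\in\mathbb F_r$, and $w_a(c)=-1$ for the remaining $g+1$. Finally, $w_\infty(c)=1$.

(c) Every element of $\mathbb F_r^\times$ is a square in $\mathbb F_{r^2}$. For $a\in\mathbb F_r\setminus\{c\}$, this gives $w_a(c)=1$ and $w_a'(c)=-1/(2(c-a))$. Also, $w_\infty'=0$. $\square$

By Lemma 3.1(a), equation (A) defines a curve $C$ of genus $g$. Its coefficients lie in $\mathbb F_p[t]$, since the product over $a$ is Galois invariant.

**Proposition 3.2.** *The Jacobian of $C$ has good reduction at every point $c\in B(k)$. The curve $C$ itself has good reduction unless $c\in\mathbb F_{r^2}\setminus\mathbb F_r$. At each of these $r^2-r$ points, the fiber of $X$ consists of two smooth curves of genus $g/2$ meeting in one node.*

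*Proof.* Let $\pi=t-c$ if $c$ is finite, and $\pi=1/t$ if $c=\infty$. For $c\in\mathbb F_{r^2}$ we have $t^{r^2}-t=\pi^{r^2}-\pi$.

In Cases 2–4 below, a substitution for $x$ brings (A) into the form
$$y^2=\pi^{2N}\bigl(h(u)+O(\pi)\bigr),$$
where $h\in k[u]$ is separable and non-constant. The Gauss valuation in $u$ then extends to $K(C)$ with ramification index one, and its residue field is the function field of $v^2=h(u)$. We apply Lemma 1.3 to these valuations.

**Case 1: $c$ is finite and $c\notin\mathbb F_{r^2}$.** The factor $t^{r^2}-t$ is a unit, and the values $w_a(c)$ are distinct by Lemma 3.1(a). So $C$ has good reduction.

**Case 2: $c\in\mathbb F_r$.** Put $x=1+\pi u$. By Lemma 3.1(c),
$$y^2=-\pi^{r+1}\bigl(u^r-u+O(\pi)\bigr).$$
The exponent $r+1$ is even, and $v^2=u-u^r$ has genus $g$. So $C$ has good reduction.

**Case 3: $c=\infty$.** For $a\in\mathbb F_r$ we have $w_a=\pi^{-e}\bigl(1+\frac a2\pi+O(\pi^2)\bigr)$. Put $x=\pi^{-e}(1+\pi u)$. Then
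$$y^2=\pi^{\,r-r^2-e(r+1)}\bigl(u^r-u+O(\pi)\bigr).$$
The exponent is again even, and $C$ has good reduction.

**Case 4: $c\in\mathbb F_{r^2}\setminus\mathbb F_r$.** For $\varepsilon=\pm1$, put $x=\varepsilon+\pi u$. By Lemma 3.1(b),
$$y^2=-(2\varepsilon)^{g+1}\,\pi^{g+2}\Bigl(\prod_{w_a(c)=\varepsilon}\bigl(u-w_a'(c)\bigr)+O(\pi)\Bigr).$$
The product has $g+1$ roots, and they are distinct by Lemma 3.1(a). Since $g$ is even, the exponent $g+2$ is even and the reduced curve has genus $g/2$. The two signs give different valuations. By Lemma 1.3, $J$ has good reduction, and the stable fiber consists of these two curves meeting in one node.

It remains to see that the stable model is regular at this node. Its quotient by the hyperelliptic involution is the model of the $x$-line with the two components given by $x=\pm1+\pi u$. At the node, that model has the equation $zz'=\pi^2$, where
$$z=\pi\,\frac{x+1}{x-1},\qquad z'=\pi\,\frac{x-1}{x+1}.$$
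The involution fixes the node of the stable model and preserves both branches, so taking the quotient doubles the thickness [Li, Proposition 10.3.48]. Hence the node of the stable model has thickness one. $\square$

Since there are singular fibers, $C$ is not isotrivial. This proves Theorem 1.7(a).

**Example 3.3.** By Propositions 2.4 and 3.2, these pencils have $\delta=2g(2g+1)$ and $\lambda=g^3/2$. For $r=5$ we obtain $\delta=20$ and $\lambda=4$, as in Example 1.5. For $r=9$ we obtain a pencil of genus $4$ in characteristic $3$ with $72$ singular fibers.

### 3.2 Pencils in Characteristic 2

Let $p=2$ and $q=2^m$ with $m\ge1$. Consider a curve
$$D\colon\ y^2+y=\varphi(x),\qquad\varphi(x)=\sum_{j=1}^m a_jx^{2^j+1},\qquad a_j\in k,\quad a_m=1.$$
It has genus $q/2$. These curves and their fiber products were studied by van der Geer and van der Vlugt [GV1, GV2]. We take the fiber product of $D$ with a moving translate of itself.

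Put $z=t^{2q}$. Then
$$\varphi(x+z)+\varphi(x)=\sum_ja_j\bigl(zx^{2^j}+z^{2^j}x\bigr)+\varphi(z).$$
The term $a_jzx^{2^j}$ is the $2^j$-th power of $(a_jz)^{1/2^j}x\in k[t^2,x]$. Hence there is a polynomial $h\in k[t^2,x]$ with
$$\varphi(x+z)+\varphi(x)=\alpha^2x+\beta^2+h^2+h,\tag{3.1}$$
where $\alpha,\beta\in k[t]$ are defined by
$$\alpha^2=\sum_j\bigl(a_jz^{2^j}+(a_jz)^{1/2^j}\bigr),\qquad\beta^2=\varphi(z).$$
Here $\alpha$ has degree $q^2$, and $\alpha(0)=\beta(0)=0$. Define $C$ by
$$y^2+y=\varphi(x),\qquad x=\frac{u^2+u+\beta^2}{\alpha^2}.\tag{3.2}$$
For $\varphi=x^{q+1}$, this is equation (B). Theorem 1.7(b) is therefore a special case of the following result.

**Proposition 3.4.** *Equation (3.2) defines a Moret-Bailly pencil of genus $q$. Its stable fiber at $t=0$ consists of two copies of $D$ meeting in one point.*

*Proof.* As a polynomial in $u$, the right side of (3.2) is
$$\alpha^{-2(q+1)}\bigl(u^{2q+2}+u^{2q+1}\bigr)+(\text{terms of degree at most }2q).$$
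Replacing $y$ by $y+\alpha^{-(q+1)}u^{q+1}$ turns it into a polynomial of degree $2q+1$. As this degree is odd, we obtain a smooth hyperelliptic curve $C/K$ of genus $q$.

Consider the involutions
$$\sigma_1(u,y)=(u+1,y),\qquad\sigma_2(u,y)=(u+1,y+1).$$
The fixed field of $\sigma_1$ is $K(x,y)=K(D)$. The fixed field of $\sigma_2$ is generated by $x'=x+z$ and $y'=y+u+h$. By (3.1), these satisfy $y'^2+y'=\varphi(x')$. So both quotients are isomorphic to $D_K$.

The product $\sigma_1\sigma_2$ is the hyperelliptic involution, which acts by $-1$ on $H^1(C_{\overline K})$. Thus $H^1(C_{\overline K})$ is the direct sum of the invariants of $\sigma_1$ and the invariants of $\sigma_2$. We obtain an isomorphism of Galois modules
$$H^1(C_{\overline K})\simeq H^1(D_{\overline K})^{\oplus2}.$$
The Galois action on the right is trivial, because $D$ is defined over $k$. So the conditions of Proposition 1.2 hold.

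At $t=0$, the constant model of $D$ gives a valuation on $K(D)$ with residue field $k(D)$. This valuation splits in $K(C)$, since $u^2+u=\alpha^2x+\beta^2$ reduces to $u^2+u=0$. Lemma 1.3 now describes the stable fiber. It is singular, so $C$ is not isotrivial. $\square$

### 3.3 Pencils of Genus $g=3$

Assume that $f\colon X\to B$ is a Moret-Bailly pencil of genus $3$. Then $\delta>0$, and $i_\nu=1$ for every node. Lemma 2.2 and Proposition 2.4 give
$$\lambda=\theta^2=\tfrac27\delta>0,\qquad\gamma=\tfrac34\lambda.\tag{3.3}$$
We first exclude plane quartics. We then exclude hyperelliptic curves, separately for $p=2$ and for odd $p$.

**Lemma 3.5.** *The curve $C$ is hyperelliptic.*

*Proof.* We use the standard determinantal description of the hyperelliptic locus (cf. [HM, §3.H]). The multiplication map $\operatorname{Sym}^2\mathcal E\to f_*\omega^{\otimes2}$ is a map between bundles of rank $6$ and of degrees $4\lambda$ and $13\lambda-\delta$. If $C$ is not hyperelliptic, its canonical image lies on no conic. The determinant is then a non-zero section of a line bundle of degree $9\lambda-\delta$.

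This determinant is pulled back from the smooth stack $\overline{\mathcal M}_3$ over $k$. A general point of the boundary divisor $\Delta_1$ is the union of an elliptic curve and a curve of genus $2$. The product of a differential on one component with a differential on the other is zero. So the multiplication map has corank at least $2$ along $\Delta_1$, and its determinant vanishes there to order at least $2$.

Since $\Delta_1$ has degree $\delta$ on $B$, we get $9\lambda-\delta\ge2\delta$. This contradicts (3.3). $\square$

**Proposition 3.6.** *There is no Moret-Bailly pencil of genus $3$ in characteristic $2$.*

*Proof.* Spread out the stable model and specialize it, keeping one smooth and one singular fiber. In this way we may assume $k=\overline{\mathbb F}_2$. Choose a finite field, with $Q$ elements, over which $f$, one smooth fiber, and all components of singular fibers are defined. By Lemma 2.1, Frobenius acts on $H^2(X)$ as multiplication by $Q$, and it acts semisimply on $V$.

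Write $V=V_1\oplus V_2$, where $V_1$ is the kernel of $\mathrm{Frob}^2-Q$ and $V_2$ is its Frobenius-stable complement. This decomposition is orthogonal. The smooth fibers are hyperelliptic by Lemma 3.5. No hyperelliptic curve of genus $3$ in characteristic $2$ is supersingular [Oo, SZ]. Hence $V_2\ne0$.

Suppose that three Frobenius eigenvectors in $V\otimes\overline{\mathbb Q}_\ell$ have non-zero cup product. Then their pairwise products are non-zero, so their eigenvalues satisfy $\mu_1\mu_2=\mu_1\mu_3=\mu_2\mu_3=Q$. This forces $\mu_j^2=Q$ for all $j$. It follows that $V_2\cdot V\cdot V=0$.

Define $\theta_2$ from a symplectic basis of $V_2$ in the same way as $\theta$. Then
$$\theta_2^2=\theta_2\cdot\theta=0,\qquad\theta_2\cdot F=\tfrac12\dim V_2>0.$$
The projectors $\operatorname{pr}_\nu$ commute with Frobenius, so $\theta_2\cdot Y_\nu=\frac12\operatorname{rank}(\operatorname{pr}_\nu|_{V_2})$ is rational. By (2.1) and $\theta_2^2=0$, the number $\theta_2\cdot S$ is rational as well.

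Thus $\theta_2$ is a non-zero rational divisor class of square zero. It is orthogonal to the rational divisor class $\theta$, which has positive square. This contradicts the Hodge index theorem. $\square$

For the rest of this subsection, let $p$ be odd. The group $J[2]$ is $K$-rational, and the symmetric group on the eight Weierstrass points acts faithfully on it. So the Weierstrass points are $K$-rational and define sections $W_1,\dots,W_8$ of $f$. These sections are pairwise disjoint, because the fixed locus of a tame involution on a smooth surface is smooth.

**Lemma 3.7.** *Every line subbundle of $\mathcal E$ has degree at most $\lambda$.*

*Proof.* We first check that exactly three of the $W_j$ meet each $Y_\nu$. In a stable curve of genus $3$, every separating node attaches an irreducible tail of genus $1$ (see [Sc, §2.3]). In our fibers such a tail is smooth. The hyperelliptic involution acts by $-1$ on the Jacobian of the fiber, so it acts on the tail as inversion about the node. Each of its three other fixed points on the tail lies on exactly one $W_j$.

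At the node, the stable model has an equation $zz'=\pi^n$ in which the involution changes the sign of $z$, and hence of $z'$. So no $W_j$ passes through the node. As $Y_\nu$ consists of a tail and part of the chain resolving its node, the claim follows.

Put $\delta_j=\sum_\nu W_j\cdot Y_\nu$ and $m_j=W_j\cdot S$. By the claim and (3.3),
$$\sum_j\delta_j=3\delta=\tfrac{21}2\lambda.\tag{3.4}$$
Since $H^1(W_j)=0$, we have $\theta\cdot W_j=0$. By (2.1), this says that $3m_j=\delta_j-\gamma$. Hence
$$\omega\cdot W_j=-W_j^2=\delta_j-2m_j=\tfrac13\delta_j+\tfrac12\lambda.\tag{3.5}$$
For $j\ne l$, the equality $W_j\cdot W_l=0$ and (2.1) give $m_j+m_l\ge0$. In other words,
$$\delta_j+\delta_l\ge2\gamma=\tfrac32\lambda.\tag{3.6}$$

Now let $\mathcal L\subset\mathcal E$ be a line subbundle. A non-zero regular differential on $C$ vanishes at no more than two Weierstrass points. So there are six indices $j$ for which the evaluation map $\mathcal L\to\omega|_{W_j}$ is non-zero. By (3.4) and (3.6), the corresponding $\delta_j$ have sum at most $9\lambda$. One of them is at most $\frac32\lambda$, and for this index (3.5) gives $\deg\mathcal L\le\omega\cdot W_j\le\lambda$. $\square$

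We compare this bound with the Kodaira–Spencer map. The sheaf $\Omega_{X/B}$ consists of the sections of $\omega$ that vanish at the nodes. By the residue theorem, every section of $\omega$ on a fiber vanishes at its separating nodes. Hence $f_*\Omega_{X/B}=\mathcal E$, and we have an exact sequence
$$0\to\Omega_B\to f_*\Omega_X\to\mathcal E\xrightarrow{\ \kappa\ }\mathcal E^\vee\otimes\Omega_B.$$
The map $\kappa$ is cup product with the Kodaira–Spencer class, and it is symmetric. Put $\mathcal N=\ker\kappa$ and $\mathcal Q=\mathcal E/\mathcal N$. Both are vector bundles.

The exterior derivative maps $f_*\Omega_X$ to $f_*\Omega_X^2=\mathcal E\otimes\Omega_B$, and it kills $\Omega_B$. For a local function $h$ on $B$, the term $dh\wedge\eta$ in the Leibniz rule lies in $\mathcal N\otimes\Omega_B$. We therefore obtain an $\mathcal O_B$-linear map
$$\kappa'\colon\mathcal N\to\mathcal Q\otimes\Omega_B.$$

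**Lemma 3.8.** *We have $\operatorname{rank}\mathcal N\ge2$ and $\kappa'=0$.*

*Proof.* By symmetry, $\kappa$ induces an injection $\mathcal Q\to\mathcal Q^\vee\otimes\Omega_B$. Since $\deg\Omega_B=-2$, this gives $\deg\mathcal Q\le-\operatorname{rank}\mathcal Q$. Consequently,
$$\deg\mathcal N\ge\lambda+\operatorname{rank}\mathcal Q.$$
This excludes $\mathcal N=0$. By Lemma 3.7, it also excludes $\operatorname{rank}\mathcal N=1$.

If $\operatorname{rank}\mathcal N=3$, then $\mathcal Q=0$ and $\kappa'=0$. If $\operatorname{rank}\mathcal N=2$ and $\kappa'\ne0$, then $\ker\kappa'$ is a line subbundle of $\mathcal E$ of degree at least $\deg\mathcal N-(\deg\mathcal Q-2)\geq\lambda+4$. This again contradicts Lemma 3.7. $\square$

*Proof of Theorem 1.7(c).* By Proposition 3.6, we may assume that $p$ is odd. Write $C$ as
$$y^2=c\prod_{j=1}^8(x-w_j),\qquad c\in K^\times,\quad w_j\in K,$$
with a coordinate $x$ for which $w_1,w_2,w_3\in k$. By Lemma 3.8 and Proposition A.1, there is a polynomial $v\in K[x]$ of degree at most $2$ with $v(w_j)=dw_j/dt$ for all $j$. It vanishes at $w_1,w_2,w_3$, so $v=0$. Hence every $w_j$ lies in $K^p=k(t^p)$.

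Since $c^p/c$ is a square, $C$ is the base change of the curve $y^2=c^p\prod(x-w_j)$ over $K^p$. The fields $K$ and $K^p$ have the same absolute Galois group. By Proposition 1.2, this curve again defines a Moret-Bailly pencil. Repeating the argument, we find $w_j\in\bigcap_nK^{p^n}=k$ for all $j$. So $C$ is isotrivial, a contradiction. $\square$

### 3.4 Final Remarks

The surfaces defined by (A) have Picard number equal to $b_2$, by Lemma 2.1. From Example 3.3, their Chern numbers are
$$c_1^2=6g^3-4g^2-10g+8,\qquad c_2=4g^2-2g+4.$$
In each odd characteristic, the ratio $c_1^2/c_2$ is therefore unbounded among them.

In characteristic $2$ and genus $q\ge4$, Proposition 3.4 gives infinitely many different rational curves in $\overline M_q$. Indeed, the curves $D$ have $m-1$ moduli [GV1], while each pencil meets the boundary in finitely many points.

Theorem 1.7 answers both questions of Problem 1.6, but it does not determine all pairs $(g,p)$ for which a Moret-Bailly pencil exists. All our examples are hyperelliptic and have even genus. We do not know whether either property is necessary.

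## Appendix A: A Calculation with Differential Forms

We keep the notation of Section 3.3, with $p$ odd and $C$ given by $y^2=c\prod_{j=1}^8(x-w_j)$. A dot denotes $d/dt$.

**Proposition A.1.** *Suppose that $\operatorname{rank}\mathcal N\ge2$ and $\kappa'=0$. Then there is a polynomial $v\in K[x]$ of degree at most $2$ such that $v(w_j)=\dot w_j$ for all $j$.*

*Proof.* Identify a polynomial $s\in K[x]$ of degree at most $2$ with the differential $s\,dx/y$. Let $N$ be the generic fiber of $\mathcal N$.

An element $s\in N$ lifts to a section of $\Omega_X$ along $C$. Since $p$ is odd, we can choose the lift to be anti-invariant under the hyperelliptic involution. It then has the form
$$\eta_s=\frac{s\,dx-u\,dt}{y},\qquad u\in K(x).$$
At the Weierstrass point $x=w_j$, the form $d(x-w_j)/y$ is regular. So $\eta_s$ is regular there if and only if $s\dot w_j-u$ vanishes at $w_j$. Together with regularity at the remaining points, this shows that $u$ is a polynomial of degree at most $4$ with
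$$u(w_j)=s(w_j)\,\dot w_j\qquad(1\le j\le8).\tag{A.1}$$

For two such pairs $(s_1,u_1)$ and $(s_2,u_2)$, the polynomial $s_1u_2-s_2u_1$ has degree at most $6$ and eight roots. It is therefore zero. Hence $v=u/s\in K(x)$ is independent of the non-zero element $s\in N$.

We regard the elements of $N$ as binary quadratic forms and distinguish two cases.

**Case 1: They have no common zero.** Then $v$ has no finite pole, and some $s\in N$ has degree $2$. So $v$ is a polynomial of degree at most $2$. For each $j$, choose $s\in N$ with $s(w_j)\ne0$. Then (A.1) gives $v(w_j)=\dot w_j$.

**Case 2: They have a common zero $x_0$.** Then $\dim N=2$, and $x_0$ is $K$-rational. The assertion to be proved concerns the vector field $v\,\partial_x$, so it is invariant under $\mathrm{PGL}_2(k)$. We may thus assume $x_0\neq\infty$. Then $N$ has the basis $s_0=x-x_0$ and $xs_0$.

Put $\partial=\partial_t+v\,\partial_x$. Differentiating $\eta_s=(s/y)(dx-v\,dt)$ gives
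$$d\eta_s=T(s)\,\frac{dt\wedge dx}{y},\qquad T(s)=\partial s+bs,$$
where
$$b=\partial_xv-\frac{\dot c}{2c}-\frac12\sum_j\frac{v-\dot w_j}{x-w_j}.$$
The condition $\kappa'=0$ says that $T(N)\subset N$. In particular, $T(s_0)$ and $T(xs_0)$ are polynomials of degree at most $2$ divisible by $s_0$. Therefore
$$v=\frac{T(xs_0)-x\,T(s_0)}{s_0}$$
is a polynomial of degree at most $2$.

If $w_j\ne x_0$, then (A.1) gives $v(w_j)=\dot w_j$. If $w_j=x_0$, evaluate $T(s_0)$ at $x_0$. This gives
$$0=\bigl(v(w_j)-\dot w_j\bigr)-\tfrac12\bigl(v(w_j)-\dot w_j\bigr),$$
so $v(w_j)=\dot w_j$ in this case as well. $\square$
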